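\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\gH}{\mathfrak{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sig}{\boldsymbol{\sigma}}
\newcommand{\vF}{v_{\rm F}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ex}{{\rm ex}}
\newcommand{\pscal}[1]{\langle #1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Ground states of graphene with defects]{A short proof of the existence of Hartree-Fock ground states for graphene with defects}
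\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hainzl, Lewin and Sparber on the existence of a self-consistent Hartree-Fock ground state for an infinite sheet of graphene with a local defect. First we show, by a finite-rank truncation, that the exchange energy lost in a weak limit is dominated by the lost kinetic energy. We then derive the self-consistent equation from variations of rank at most two. We use neither localization in space nor the logarithmic divergence of the effective Fermi velocity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Close to the Fermi level, the electrons of graphene obey a two-dimensional Dirac equation without mass~\cite{Neto}. Their Coulomb repulsion is comparable to their kinetic energy, which calls for a non-perturbative description of the response of the Dirac sea to a charged defect.

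The Bogoliubov-Dirac-Fock (BDF) model of Chaix and Iracane~\cite{ChaIra} is such a description. For massive particles in three dimensions it was studied by Hainzl, Lewin, S\'er\'e and Solovej~\cite{HLSe1,HLSe2,HLSo}. Hainzl, Lewin and Sparber~\cite{HLSp} adapted it to graphene. Their main theorem states that, for every defect of finite Coulomb energy, the BDF energy has a minimizer which solves the self-consistent equation. The time-dependent problem was later treated by Borrelli and Morellini~\cite{BorMor}.

The main obstacle is the exchange term, which is concave and not weakly continuous. In the only proof known to us, that of~\cite[Sec.~6]{HLSp}, space is split into a large ball and its exterior, as in~\cite{HLSe2}. Since there is no mass, this requires a localization estimate for $\sqrt{-\Delta}$ based on~\cite{LenLew}, a second splitting in momentum space, and the logarithmic divergence of the effective Fermi velocity at small momenta. The self-consistent equation is then obtained by comparing the minimizer with a spectral projection of the mean-field operator. This rests on an identity between generalized traces in the absence of a gap, for which~\cite{HLSp} refers to similar arguments in other works.

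In this paper we give a short and complete proof which needs none of these tools. We write the kinetic energy as a series, in an orthonormal basis, and we cut this series after $N$ terms. There is no localization error. The first $N$ terms correspond to an operator of finite rank, whose exchange energy passes to the limit, and the exchange energy of the rest is bounded by the tail of the series. For the equation we only perturb the minimizer by operators of rank at most two, so that the first variation is an ordinary trace. Apart from textbook functional analysis, the only result that we quote is Kato's inequality.

Several ingredients are not new. The bound on the exchange term by the kinetic energy is due to Bach, Barbaroux, Helffer and Siedentop~\cite{BBHS}. The principle that this bound should make the difference of the two terms lower semi-continuous comes from~\cite{HLSe2}, and it is also used in~\cite{LenLew,HLSp}. Localizing with operators other than cut-off functions is a familiar device in many-body theory, see for instance~\cite{Lewin}. The discussion of the Fermi level in our last step is the argument of Lieb~\cite{Lieb} and of Bach, Lieb, Loss and Solovej~\cite{BLLS}, with the one-dimensional case handled as in~\cite{HLSp}. Our contribution is Lemma~\ref{lem:loss} with its proof, together with the observation that elementary variations suffice for the equation, even without a gap.

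\medskip

In Section~\ref{sec:free} we recall the mean-field operator of the free Dirac sea. In Section~\ref{sec:BDF} we define the energy and state the theorem. Section~\ref{sec:loss} contains the estimate on weak limits, and the theorem is proved in Section~\ref{sec:proof}.

\section{The free Dirac sea of graphene}\label{sec:free}

We fix an ultraviolet cut-off $\Lambda>0$ and a bare Fermi velocity $\vF>0$. All operators act on the one-particle space
$$\gH_\Lambda=\big\{u\in L^2(\R^2,\C^2)\ :\ \widehat u(p)=0\text{ for }|p|>\Lambda\big\},$$
whose identity is denoted by $I$. Potentials and integral kernels are always understood to be compressed to $\gH_\Lambda$.

Let $\sig=(\sigma^1,\sigma^2)$ be the first two Pauli matrices, and let $P^0_\pm$ be the positive and negative spectral projections of $D^0=\sig\cdot(-i\nabla)$. The free Dirac sea is $P^0_-$, and its mean-field operator is
\begin{equation}\label{eq:D0}
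\cD^0=\vF D^0-\frac{(P^0_--I/2)(x,y)}{|x-y|}.
\end{equation}
The symbol of $P^0_--I/2$ is $-\sig\cdot p/(2|p|)$, and the Fourier transform of $|x|^{-1}$ is $|k|^{-1}$. By scaling and symmetry we thus obtain, as in~\cite{HLSp},
$$\cD^0(p)=\vF\,\sig\cdot p+\frac1{4\pi}\int_{|k|\leq\Lambda}\frac{\sig\cdot k}{|k|\,|p-k|}\,dk=\Big(\vF+g\big(\Lambda/|p|\big)\Big)\,\sig\cdot p,$$
where
$$g(R)=\frac1{4\pi}\int_{|k|\leq R}\frac{k_1}{|k|\,|k-(1,0)|}\,dk.$$
Pairing $k$ with $-k$ shows that $g$ is positive and increasing. The first formula for $\cD^0(p)$ shows that it is bounded. Hence
\begin{equation}\label{eq:h}
h:=|\cD^0|\quad\text{satisfies}\quad \cD^0=h\,(P^0_+-P^0_-),\qquad (\vF+g(1))|p|\leq h\leq(\vF+1)\Lambda.
\end{equation}
In particular, $h$ is bounded, injective and translation-invariant.

We measure the strength of the interaction by the constant
\begin{equation}\label{eq:kappa}
\kappa:=\sup_{u\in\gH_\Lambda\setminus\{0\}}\ \frac{1}{2\pscal{u,hu}}\int_{\R^2}\frac{|u(x)|^2}{|x|}\,dx.
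\end{equation}
Kato's inequality~\cite{Herbst,Yafaev} states that
$$\int_{\R^2}\frac{|u(x)|^2}{|x|}\,dx\leq\frac{\Gamma(1/4)^2}{2\,\Gamma(3/4)^2}\int_{\R^2}|p|\,|\widehat u(p)|^2\,dp\qquad\text{for all }u\in H^{1/2}(\R^2).$$
Together with~\eqref{eq:h}, it shows that $\kappa$ is finite, and that $\kappa<1$ whenever
\begin{equation}\label{eq:vF}
\vF>\frac14\frac{\Gamma(1/4)^2}{\Gamma(3/4)^2}-g(1).
\end{equation}

\section{Ground states in the presence of a defect}\label{sec:BDF}

\subsection{Kernels and densities}

Because of the cut-off, point evaluations are continuous on $\gH_\Lambda$. We can therefore write the components of $u\in\gH_\Lambda$ as $u_a(x)=\pscal{e_{x,a},u}$, $a=1,2$, where $e_{x,a}\in\gH_\Lambda$ is a translate of $e_{0,a}$. Every bounded operator $A$ then has a bounded continuous kernel and a density,
$$A(x,y)_{ab}=\pscal{e_{x,a},Ae_{y,b}},\qquad \rho_A(x)=\tr_{\C^2}A(x,x).$$
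We write $A_n\wto A$ for convergence in the weak operator topology. These formulas make the following fact evident:
\begin{itemize}
\item[(P)] if $u_n\wto u$ in $\gH_\Lambda$ and $A_n\wto A$, then $u_n(x)$, $A_n(x,y)$ and $\rho_{A_n}(x)$ are uniformly bounded and converge pointwise to $u(x)$, $A(x,y)$ and $\rho_A(x)$.
\end{itemize}

Two Hilbert norms enter the energy:
$$\|A\|_\ex^2=\iint\frac{|A(x,y)|^2}{|x-y|}\,dx\,dy,\qquad \|\rho\|_\cC^2=D(\rho,\rho)=2\pi\int_{\R^2}\frac{|\widehat\rho(k)|^2}{|k|}\,dk.$$
Here $|A(x,y)|$ is the Hilbert-Schmidt norm of a $2\times2$ matrix. The \emph{Coulomb space} $\cC$ consists of the real tempered distributions $\rho$ with $\widehat\rho\in L^2(|k|^{-1}dk)$. It embeds continuously in $\mathcal S'(\R^2)$. It contains the real functions in $L^1\cap L^\infty$, for which $D(\rho,\rho)=\iint\rho(x)\rho(y)|x-y|^{-1}dx\,dy$.

\subsection{The energy}

A Hartree-Fock state is described by its density matrix $0\leq\gamma\leq I$, or by $Q=\gamma-P^0_-$. With $Q^{\pm\pm}=P^0_\pm QP^0_\pm$ we have $\pm Q^{\pm\pm}\geq0$ and
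\begin{equation}\label{eq:constraint}
Q^{++}-Q^{--}-Q^2=\gamma-\gamma^2\geq0.
\end{equation}
The relative kinetic energy, usually written $\tr(\cD^0Q)$, is
$$T(Q)=\tr\big(h^{1/2}(Q^{++}-Q^{--})h^{1/2}\big)\in[0,\infty].$$
It is finite exactly when both operators $h^{1/2}Q^{\pm\pm}h^{1/2}$ are trace-class. The set of admissible states is
$$\cK=\big\{Q=Q^*\ :\ -P^0_-\leq Q\leq P^0_+,\ T(Q)<\infty\big\}.$$

\begin{lemma}[Bound on the exchange term]\label{lem:exchange}
For every bounded operator $A$ and every orthonormal basis $(\phi_j)$ of $\gH_\Lambda$, we have
\begin{equation}\label{eq:exchange}
\frac12\|A\|_\ex^2\leq\kappa\sum_j\|Ah^{1/2}\phi_j\|^2.
\end{equation}
In particular, $\frac12\|Q\|_\ex^2\leq\kappa\,T(Q)$ for all $Q\in\cK$.
\end{lemma}

\begin{proof}
The $a$-th row of $A(x,\cdot)$ is the complex conjugate of $A^*e_{x,a}\in\gH_\Lambda$. By~\eqref{eq:kappa}, translated to the point $x$, and Parseval's identity,
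$$\frac12\|A\|_\ex^2\leq\kappa\sum_a\int\|h^{1/2}A^*e_{x,a}\|^2\,dx=\kappa\sum_{j,a}\int\big|\pscal{e_{x,a},Ah^{1/2}\phi_j}\big|^2\,dx.$$
This is~\eqref{eq:exchange}. The last statement follows from~\eqref{eq:constraint}.
\end{proof}

Let $\nu\in\cC$ be the charge density of the defect. The BDF energy of $Q\in\cK$ is
$$\cE(Q)=T(Q)-\frac12\|Q\|_\ex^2+\frac12D(\rho_Q,\rho_Q)-D(\rho_Q,\nu).$$
If $\rho_Q\notin\cC$, the direct term is infinite and we set $\cE(Q)=+\infty$. Lemma~\ref{lem:exchange} gives
\begin{equation}\label{eq:coercive}
\cE(Q)\geq(1-\kappa)\,T(Q)+\frac12\|\rho_Q-\nu\|_\cC^2-\frac12\|\nu\|_\cC^2.
\end{equation}

\begin{remark}
In~\cite[Lemma 4.5]{HLSp} it is asserted that $\rho_Q\in\cC$ for all $Q\in\cK$, using that $\rho_{Q^{\pm\pm}}\in L^{3/2}\cap L^\infty$. This space is not contained in $\cC$, as the function $(1+|x|)^{-3/2}$ shows. We do not need the assertion, since states of infinite energy play no role in the minimization.
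\end{remark}

\subsection{Existence of a self-consistent minimizer}

For $Q\in\cK$ with $\rho_Q\in\cC$, the mean-field operator
$$\cD_Q=\cD^0-\nu\ast\frac1{|x|}+\rho_Q\ast\frac1{|x|}-\frac{Q(x,y)}{|x-y|}$$
has the real quadratic form
\begin{equation}\label{eq:form}
\pscal{u,\cD_Qu}=\pscal{u,\cD^0u}+D\big(\rho_Q-\nu,|u|^2\big)-\big\langle Q,\kb uu\big\rangle_\ex.
\end{equation}
By~\eqref{eq:exchange} we have
\begin{equation}\label{eq:rank_one}
\big\||u|^2\big\|_\cC^2=\big\|\kb uu\big\|_\ex^2\leq2\kappa\|h\|\,\|u\|^4.
\end{equation}
The Cauchy-Schwarz inequality thus shows that $\cD_Q$ is a bounded self-adjoint operator on $\gH_\Lambda$.

\begin{theorem}[Ground state of graphene with a defect]\label{thm:main}
Let $\Lambda>0$ and assume that $\kappa<1$, which holds in particular under~\eqref{eq:vF}. For every $\nu\in\cC$, the energy $\cE$ has a minimizer $Q$ on $\cK$ such that
\begin{equation}\label{eq:SCF}
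Q+P^0_-=\1_\cI(\cD_Q),
\end{equation}
with $\cI=(-\infty,0)$ or $\cI=(-\infty,0]$. In terms of $\gamma=Q+P^0_-$, this reads
$$\gamma=\1_\cI\left(\vF D^0-\nu\ast\frac1{|x|}+\rho_{\gamma-I/2}\ast\frac1{|x|}-\frac{(\gamma-I/2)(x,y)}{|x-y|}\right).$$
\end{theorem}

The two equations are the same by~\eqref{eq:D0}, because $P^0_--I/2$ has a traceless symbol and hence no density.

Under the condition~\eqref{eq:vF}, this is Theorem~2 in the March 2012 version of~\cite{HLSp}. In the journal version, as reported in~\cite{BorMor}, the threshold is lowered to the critical velocity $v_c$ at which $\kappa=1$. Theorem~\ref{thm:main} covers all $\vF>v_c$. We do not consider $\vF=v_c$, where~\eqref{eq:coercive} no longer controls the kinetic energy.

\section{Loss of exchange energy in a weak limit}\label{sec:loss}

The next lemma extends the bound $\frac12\|Q\|_\ex^2\leq\kappa\,T(Q)$ to the part of a sequence which disappears in the weak limit.

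\begin{lemma}[Lost exchange and lost kinetic energy]\label{lem:loss}
Let $Q_n\in\cK$ be such that $Q_n\wto Q$ and $T(Q_n)\to\tau<\infty$. Then $Q\in\cK$, $T(Q)\leq\tau$ and
\begin{equation}\label{eq:loss}
\limsup_{n\to\infty}\frac12\|Q_n-Q\|_\ex^2\leq\kappa\,\big(\tau-T(Q)\big).
\end{equation}
\end{lemma}

\begin{proof}
The constraint $-P^0_-\leq Q\leq P^0_+$ passes to weak limits. Since $h^{1/2}$ has dense range, the Gram-Schmidt procedure provides an orthonormal basis of the form $\phi_j=h^{1/2}w_j$, with $w_j\in\gH_\Lambda$. We let $f_j=h^{1/2}\phi_j$ and
$$t_j(Q)=\pscal{f_j,(Q^{++}-Q^{--})f_j},\qquad\text{so that}\qquad T(Q)=\sum_{j\geq1}t_j(Q).$$
By~\eqref{eq:constraint} we have $t_j(Q)\geq\|Qf_j\|^2$, and the same holds for $Q_n$. As $t_j(Q_n)\to t_j(Q)$, Fatou's lemma gives $T(Q)\leq\tau$. Now we fix $N$ and set
$$A_n=Q_n-Q,\qquad B_n=\sum_{j\leq N}\kb{A_nf_j}{w_j},\qquad \varepsilon_N=\sum_{j>N}t_j(Q).$$

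We first show that $\|B_n\|_\ex\to0$. Each term of $B_n$ has the form $\kb{u_n}{w}$ with $u_n\wto0$, and for every $R>0$
$$\big\|\kb{u_n}{w}\big\|_\ex^2\leq\iint_{|x-y|\leq R}\frac{|u_n(x)|^2|w(y)|^2}{|x-y|}\,dx\,dy+\frac{\|u_n\|^2\|w\|^2}{R}.$$
The integral tends to zero by (P) and dominated convergence. The last term is small for large $R$, uniformly in $n$. This proves the claim.

Next, since $\pscal{w_i,h^{1/2}\phi_j}=\delta_{ij}$, the vector $(A_n-B_n)h^{1/2}\phi_j$ vanishes for $j\leq N$ and equals $Q_nf_j-Qf_j$ for $j>N$. By~\eqref{eq:exchange} and the triangle inequality,
$$\frac{\|A_n-B_n\|_\ex}{\sqrt{2\kappa}}\leq\bigg(\sum_{j>N}\|Q_nf_j-Qf_j\|^2\bigg)^{1/2}\leq\bigg(T(Q_n)-\sum_{j\leq N}t_j(Q_n)\bigg)^{1/2}+\sqrt{\varepsilon_N}.$$
Passing to the limit in $n$, we find
$$\limsup_{n\to\infty}\frac{\|A_n\|_\ex}{\sqrt{2\kappa}}\leq\sqrt{\tau-T(Q)+\varepsilon_N}+\sqrt{\varepsilon_N},$$
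and~\eqref{eq:loss} follows as $N\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\noindent\emph{Step 1: Existence of a minimizer.}
Let $E=\inf_\cK\cE$, which is finite by~\eqref{eq:coercive} and because $\cE(0)=0$. Let $(Q_n)$ be a minimizing sequence. We have $\|Q_n\|\leq1$. By~\eqref{eq:coercive} and Lemma~\ref{lem:exchange}, the quantities $T(Q_n)$, $\|\rho_{Q_n}\|_\cC$ and $\|Q_n\|_\ex$ are bounded as well. After extracting a subsequence, we may assume that $Q_n\wto Q$ and $T(Q_n)\to\tau$.

By (P), the densities and the kernels converge in the sense of distributions. They are bounded in the Hilbert spaces $\cC$ and $L^2(|x-y|^{-1}dx\,dy)$, respectively, so they converge weakly in these spaces. In particular, $\rho_Q\in\cC$. Expanding the two squared norms gives
$$\cE(Q_n)=\cE(Q)+\tau-T(Q)-\frac12\|Q_n-Q\|_\ex^2+\frac12\|\rho_{Q_n}-\rho_Q\|_\cC^2+o(1).$$
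By Lemma~\ref{lem:loss}, we have $Q\in\cK$ and
$$E\geq\cE(Q)+(1-\kappa)\big(\tau-T(Q)\big)\geq\cE(Q).$$
Thus $Q$ is a minimizer.

\bigskip

\noindent\emph{Step 2: The equation away from the Fermi level.}
Let $Q$ be any minimizer, and write $\gamma=Q+P^0_-$ and $H=\cD_Q$. Let $A$ be a self-adjoint operator of finite rank such that $0\leq\gamma+A\leq I$. By~\eqref{eq:h} we have $T(Q+A)=T(Q)+\tr(\cD^0A)$, so that $Q+A\in\cK$. By~\eqref{eq:rank_one}, the norms $\|\rho_A\|_\cC$ and $\|A\|_\ex$ are finite. Expanding the energy and using~\eqref{eq:form}, we get
\begin{equation}\label{eq:variation}
0\leq\cE(Q+A)-\cE(Q)=\tr(HA)+\frac12\|\rho_A\|_\cC^2-\frac12\|A\|_\ex^2.
\end{equation}

Take a unit vector $u\in\gH_\Lambda$ and $z\in\C$ with $\re z>0$. For small $t>0$ we have $|1-tz|\leq1$, so $M=I-tz\kb uu$ is a contraction and $0\leq M\gamma M^*\leq I$. We may therefore use $A=M\gamma M^*-\gamma$ in~\eqref{eq:variation}. This operator has the form $tA_1+t^2A_2$ with fixed self-adjoint $A_1,A_2$ of finite rank, and we find
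$$0\leq-2t\re\big(z\pscal{u,\gamma Hu}\big)+O(t^2).$$
Since $z$ is arbitrary in the right half-plane, $\pscal{u,\gamma Hu}$ is real and non-positive. We argue in the same way with $A=(I-\gamma)-M(I-\gamma)M^*$, and conclude that
$$\gamma H\leq0\leq(I-\gamma)H.$$

In particular, $\gamma H$ is self-adjoint, that is, $\gamma$ commutes with $H$. On the range of $\1_{(0,\infty)}(H)$, the product $\gamma H$ of two commuting non-negative operators is also non-negative, hence zero. As $H$ has dense range in this subspace, $\gamma$ vanishes there. Similarly, $I-\gamma$ vanishes on the range of $\1_{(-\infty,0)}(H)$. It remains to determine $\gamma$ on the invariant subspace $\cN=\ker H$.

\bigskip

\noindent\emph{Step 3: The Fermi level.}
Let $u=\gamma f$ and $v=(I-\gamma)f'$, with $f,f'$ in the closed unit ball of $\cN$. Then $u,v\in\cN$, and we have $\kb uu\leq\gamma^2\leq\gamma$ and likewise $\kb vv\leq I-\gamma$. Hence $A=\kb vv-\kb uu$ is allowed in~\eqref{eq:variation}. Since $\tr(HA)=0$, we obtain
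\begin{equation}\label{eq:shell}
0\leq\cE(Q+A)-\cE(Q)=-\frac12\iint\frac{|u(x)\otimes v(y)-v(x)\otimes u(y)|^2}{|x-y|}\,dx\,dy.
\end{equation}
It follows that any $u\in\gamma\cN$ and any $v\in(I-\gamma)\cN$ are linearly dependent.

If $\gamma\cN=\{0\}$, then~\eqref{eq:SCF} holds with $\cI=(-\infty,0)$. If $(I-\gamma)\cN=\{0\}$, then it holds with $\cI=(-\infty,0]$. In the remaining case the two spaces are one and the same line. As their sum is $\cN$, we have $\dim\cN=1$ and
$$\gamma=\1_{(-\infty,0)}(H)+\kb uu,\qquad u\in\cN,\quad 0<\|u\|<1.$$
This can only happen if $\gamma$ is not a projection. Now $A=-\kb uu$ is allowed in~\eqref{eq:variation}, and it leaves the energy unchanged, by the equality in~\eqref{eq:rank_one}. So $Q'=Q-\kb uu$ is another minimizer, and $Q'+P^0_-$ is a projection. We apply Steps~2 and~3 to $Q'$ and to its own mean-field operator $\cD_{Q'}$. The remaining case is then excluded, so $Q'$ solves~\eqref{eq:SCF}. \qed

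\begin{remark}
Step~1 also shows that $\tau=T(Q)$. Hence, along the subsequence, $\|Q_n-Q\|_\ex\to0$ by~\eqref{eq:loss}, and then $\rho_{Q_n}\to\rho_Q$ strongly in $\cC$. This recovers the convergence of minimizing sequences noted in~\cite{HLSp}.
\end{remark}

\begin{remark}
The proof of existence and of~\eqref{eq:SCF} only uses that $\cD^0$ is a bounded, injective, translation-invariant self-adjoint operator with spectral projections $P^0_\pm$ and with $\kappa<1$. It therefore applies to $\cD^0=v\,D^0$ with a constant velocity $v>\Gamma(1/4)^2/(4\,\Gamma(3/4)^2)$, where the infrared argument of~\cite{HLSp} is not available.
\end{remark}

\end{document}
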